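\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\nxt}{\operatorname{next}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Recognizing Weak Embeddings of Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map from a graph $G$ to a surface is a \textbf{weak embedding} if arbitrarily small perturbations turn it into an embedding. Akitaya, Fulek, and T\'oth recognized weak embeddings among simplicial maps in $O(m\log m)$ time, where $m$ is the number of edges of $G$, and asked whether the gap to the trivial lower bound of $\Omega(m)$ can be closed.

We close the gap. We give a deterministic $O(m)$-time algorithm that decides whether a simplicial map is a weak embedding and, if it is, constructs the perturbation. The surface may be orientable or not, the running time does not depend on its genus, and the rotations at any set of vertices may be prescribed. The algorithm iterates a variant of Minc's derivative. The derivatives can have quadratic total size, but we show that only a linear part of them requires any work. The rest consists of parallel strands, which the algorithm counts without keeping track of their identities.
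\end{abstract}

\section{Introduction}
\label{sec:intro}

A drawing of a graph $G$ in a surface $M$ may send several vertices to one point, and several edges to one arc, and still be a limit of crossing-free drawings. Formally, a piecewise linear map $\phi:G\to M$ is a \textbf{weak embedding} if for every $\eps>0$ some embedding $G\to M$ is within distance $\eps$ of $\phi$ in the uniform norm. A constant map is a weak embedding exactly when $G$ is planar, so recognizing weak embeddings generalizes planarity testing. Planarity can be tested in linear time~\cite{HT74}. We prove the same bound for the general problem.

\medskip\noindent\textbf{Problem Statement and Results.}
We use the standard combinatorial form of the problem; see~\cite{AFT19,CEX15,FK18} for its equivalence with the metric definition. The image of $\phi$ is a graph $H$ embedded in $M$, whose vertices and edges are called \textbf{clusters} and \textbf{pipes}. Until Section~\ref{sec:nonorientable} the surface is oriented, and $H$ comes with its rotation system, that is, the counterclockwise (ccw) order of the pipes around each cluster. A thin neighborhood of $H$, the \textbf{strip system} $\mathcal H$, consists of a disk $D_u$ for each cluster $u$ and a rectangle $R_a$ for each pipe $a$. The ends of the rectangles are glued to the disks in the order given by the rotations.

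A map $\phi:G\to H$ is \textbf{simplicial} if it sends vertices to clusters and edges to pipes or clusters, and preserves incidences. An embedding of $G$ in $\mathcal H$ \textbf{approximates} $\phi$ if the vertices and edges mapped to a cluster $u$ lie in $D_u$, and every edge mapped to a pipe $a$ traverses $R_a$ once and otherwise stays in the disks. A simplicial map is a weak embedding if and only if some embedding approximates it. We describe such an embedding by its rotation system and the order of the edges in each pipe.

Let $m=|E(G)|$. We assume that $G$ has no isolated vertices and that $\phi$ is onto; one pass over the input ensures this. The model of computation is the usual RAM with words of $O(\log m)$ bits.

\begin{theorem}\label{thm:main}
Let $\phi:G\to H$ be a simplicial map from a graph with $m$ edges to a graph embedded in an orientable or nonorientable surface. A deterministic algorithm does the following in $O(m)$ time.
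\begin{enumerate}[label={\rm(\roman*)}]
\item It decides whether $\phi$ is a weak embedding.
\item If so, it computes an embedding that approximates $\phi$.
\end{enumerate}
The same holds if the embedding must have prescribed rotations at a given set of vertices of $G$.
\end{theorem}

The bound is optimal. It improves the $O(m\log m)$ bound of Akitaya, Fulek, and T\'oth~\cite[Theorem~1]{AFT19} and answers the first open question of their paper.

\medskip\noindent\textbf{Extension to Nonsimplicial Maps.}
A map that sends edges to walks becomes simplicial when the edges of $G$ are subdivided. This removes the logarithmic factors from Corollaries~1 and~2 of~\cite{AFT19} as well.

\begin{corollary}\label{cor:walks}
If $\phi:G\to H$ sends the $m$ edges of $G$ to walks of total length $\ell$, then $O(m+\ell)$ time suffices to decide whether $\phi$ is a weak embedding. This is $O(mn)$ if the walks are paths and $H$ has $O(n)$ clusters.
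\end{corollary}

\begin{corollary}\label{cor:geo}
On a real RAM, $O(n^2)$ time suffices to decide whether a straight-line drawing of a simple $n$-vertex graph in the plane is a weak embedding.
\end{corollary}

For Corollary~\ref{cor:geo}, reject if there are more than $3n$ edges or if two edges cross transversely. Otherwise sort the vertex positions lexicographically and list, for each edge, the positions that lie on it. This yields $H$ and the paths in $O(n^2)$ time.

\medskip\noindent\textbf{Related Previous Work.}
Minc~\cite{Minc97} characterized the weak embeddings of paths by means of the \emph{derivative} of a simplicial map, and M.~Skopenkov~\cite{Sko03} did so for cycles. Cortese et al.~\cite{CDPP09} found a polynomial-time algorithm for cycles based on related local expansions. Chang, Erickson, and Xu~\cite{CEX15} accelerated it to $O(m\log m)$ for simplicial maps, and Akitaya et al.~\cite{AAET17} reached this bound for arbitrary polygons. To our knowledge, Theorem~\ref{thm:main} is new even when $G$ is a cycle.

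Fulek and Kyn\v{c}l~\cite{FK18} extended the derivative to all graphs and obtained the first polynomial-time algorithm for the general problem, via a Hanani--Tutte theorem. The fastest previous algorithm is that of~\cite{AFT19}, which also serves as a subroutine for untangling graphs on surfaces~\cite{CDD24}. Fulek~\cite{Ful17} studied the variant in which the isotopy class is fixed. Special cases of our problem include c-planarity with embedded pipes~\cite{AD19}, and strip planarity~\cite{ADDF17} when no edge skips a strip. The more general atomic embeddability problem was solved by Fulek and T\'oth~\cite{FT22}, and then in quadratic time by Bl\"asius, Fink, and Rutter~\cite{BFR23}.

\medskip\noindent\textbf{Outline.}
The derivative turns every pipe into a cluster, and every way in which $G$ passes through a cluster into a pipe. Repeating it reduces an instance to cycles that wind around cycles. Our version is assembled from known ingredients: the derivative of~\cite{FK18,Minc97,Sko03}, Belyi's curves~\cite{Bel83} as used in~\cite{AFT19}, and embedding trees with synchronized flips~\cite{BFR23,BR16}. We prove what we need about it. Our contribution is a way to compute all the derivatives, and to undo them, in linear total time.

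The logarithm in~\cite{AFT19} is spent on long parallel strands. Whenever a bundle of strands splits, all parts but the largest are moved to new sets. We avoid this cost through three observations.

First, we differentiate the entire instance in synchronous rounds. The degrees of the clusters where anything happens are then bounded by a telescoping sum, whose total is $O(m)$. The same identity counts special factors in combinatorics on words~\cite{Cas97}.

Second, we store only the size of each bundle. If strands do not cross, the sizes determine how bundles split, as is familiar from normal curves and train tracks (see, e.g.,~\cite{EN13}). We therefore compute as if the input were a weak embedding, and check the output at the end.

Third, the two directions of a strand can be treated as two fixed sequences that slide past each other by one position per round. A strand then needs no maintenance, and whatever we need to know about it can be recovered in constant amortized time.

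\medskip\noindent\textbf{Organization.}
Section~\ref{sec:pre} sets up constraints on rotations and a normal form, and Section~\ref{sec:op} defines the derivative. Section~\ref{sec:alg} presents the algorithm and shows how to compute the derivatives. Section~\ref{sec:reverse} undoes them and completes the proof for orientable surfaces. Section~\ref{sec:nonorientable} treats nonorientable surfaces, and Section~\ref{sec:con} lists open problems.

\section{Preliminaries}
\label{sec:pre}

\paragraph{Definitions.}
Graphs may have loops and parallel edges. Each edge has two orientations $d$ and $\bar d$, called \textbf{darts}. A dart leaves its \textbf{tail} and enters its \textbf{head}. The darts of $H$ are called \textbf{lanes}. If $\phi$ maps an edge to a pipe, it maps the two darts of the edge to the two lanes of the pipe. For a lane $h$ of a pipe $a$ with tail $u$, let $A_h\subset\partial D_u$ be the end of $R_a$ through which $h$ leaves $u$.

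In a \textbf{constrained graph}, some vertices of degree at least 3 are \textbf{rigid} and all others are \textbf{free}. Every rigid vertex has a reference rotation and a variable with values in $\mathbb Z_2$. Given an assignment $\alpha$ to the variables, an embedding is an \textbf{$\alpha$-embedding} if each rigid vertex has its reference rotation when its variable is $0$, and the reverse rotation when it is $1$. Unless a strip system is specified, embeddings are in the oriented sphere. An \textbf{equation} has the form $\xi=c$ or $\xi+\eta=c$, with variables $\xi,\eta$ and $c\in\mathbb Z_2$. A system of equations can be solved in linear time by graph search.

A \textbf{PC-tree} on a set $X$ is a constrained tree consisting of the elements of $X$, which are leaves, and at least one further \textbf{inner} vertex. It \textbf{allows} a cyclic order of $X$ under $\alpha$ if $X$ appears in this ccw order around some $\alpha$-embedding of the tree. Its \textbf{mirror image} has all reference rotations reversed, and allows the reversed orders. All our PC-trees have size $O(|X|+1)$. For $|X|\le 2$ we always use a star with a free center.

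\subsection{SPQR-Trees}

We use the following facts~\cite{DT96,GM01}. The SPQR-tree of a biconnected planar graph has linear size and can be computed in linear time. Each of its nodes has a skeleton, which is a cycle (S), a set of at least three parallel edges between two poles (P), or a simple 3-connected graph (R). The embeddings of the graph correspond to independent choices of an embedding of each skeleton: one of two mirror images for an R node, and a cyclic order for a P node. The skeletons that contain a given vertex form a subtree.

The next lemma is a form of the embedding tree construction of~\cite{BFR23,BR16}.

\begin{lemma}\label{lem:trees}
Let $K$ be a connected constrained graph, and let $Z$ be a set of free vertices that spans no edge or loop. Suppose that $K-z$ is connected and $K-\{z,z'\}$ has at most two components, for all $z,z'\in Z$. In $O(|K|)$ time we can either find that $K$ has no $\alpha$-embedding for any $\alpha$, or compute a system $\mathcal E$ of equations and, for each $z\in Z$, a PC-tree $T_z$ with new variables on the edges at $z$, such that:
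\begin{enumerate}[label={\rm(\alph*)}]
\item For every $\alpha$-embedding of $K$, the assignment $\alpha$ extends to a solution of $\mathcal E$ under which each $T_z$ allows the rotation at $z$.
\item Given a solution $\alpha$ of $\mathcal E$ and, for each $z$, an order that $T_z$ allows under $\alpha$, we can compute in $O(|K|)$ time an $\alpha$-embedding of $K$ with these rotations.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide every edge three times. Join the neighbors of each rigid vertex by a cycle in the reference order, so that the vertex becomes the hub of a wheel. The resulting graph $K^+$ still satisfies the hypotheses on $Z$. The $\alpha$-embeddings of $K$ are the restrictions of those embeddings of $K^+$ in which the hubs rotate as $\alpha$ dictates. If $K^+$ is not planar, we stop.

Otherwise compute the SPQR-tree of every block that is not a bridge. Give each R node a new variable that selects one of its two embeddings. A wheel is 3-connected, so it appears in the skeleton of a single R node, whose embedding determines the rotation at the hub. Add to $\mathcal E$ the resulting equation between these two variables.

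A vertex $z\in Z$ is not a cut vertex, so it lies in one block. If $\deg z\le2$, let $T_z$ be a star. Otherwise take the subtree of the skeletons that contain $z$, and attach each edge at $z$ as a leaf to the skeleton that contains it. Suppress the S nodes, which have degree 2, and make the P nodes free. Make each R node rigid: its reference rotation is the rotation at $z$ in embedding $0$ of the skeleton, and it gets a new variable, which $\mathcal E$ equates with the variable of the R node. This is $T_z$. Embeddings of the skeletons induce an embedding of $T_z$, and its leaf order is the rotation at $z$. This proves~(a).

No P node occurs in two trees $T_z$ and $T_{z'}$. Indeed, its poles would be the nonadjacent vertices $z$ and $z'$, and their removal would leave at least three components. For (b) we may therefore embed the R nodes according to $\alpha$, and the P nodes of each $T_z$ according to the given leaf order. The rotations in $T_z$ are found by rooting it at a leaf and bucket sorting siblings by their first leaf. The remaining P nodes are embedded arbitrarily, and the blocks are glued at the cut vertices.
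\end{proof}

\subsection{Normal Form}

An \textbf{instance} is a simplicial map $\phi:G\to H$ that is onto and sends every edge to a pipe, together with a PC-tree $T_x$ on the darts leaving $x$ for each vertex $x$ of $G$. From now on, \textbf{node} means a vertex of an instance. Isolated nodes are permitted. An $\alpha$-embedding of the instance is an approximating embedding in which every $T_x$ allows the rotation at $x$ under $\alpha$. For a simplicial map from a constrained graph, $\alpha$-embeddings are likewise required to approximate the map.

Each of our reductions takes an input $I$, and either fails or returns an instance $J$ and a system $\mathcal E$ of equations. We call it \textbf{faithful} if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $I$ has an $\alpha$-embedding, the reduction does not fail, and $\alpha$ extends to a solution $\beta$ of $\mathcal E$ such that $J$ has a $\beta$-embedding.
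\item\label{F2} If $\alpha$ solves $\mathcal E$ and $J$ has an $\alpha$-embedding, then so does $I$.
\end{enumerate}

\paragraph{\textsf{normalize}$(\phi)$.} Input: a simplicial map from a constrained graph onto $H$.

\smallskip\noindent
For every cluster $u$ and every component $C$ of $\phi^{-1}(u)$, form a graph $K_C$ by joining all darts that leave $C$ through a pipe to one new vertex $z$. Apply Lemma~\ref{lem:trees} with $Z=\{z\}$; if there are no such darts, take $K_C=C$ and $Z=\emptyset$. Fail if $K_C$ has no $\alpha$-embedding for any $\alpha$. Otherwise replace $C$ by a single node, whose PC-tree is the mirror image of $T_z$ (or trivial, if $Z=\emptyset$).

\begin{lemma}\label{lem:normalize}
The reduction \textsf{normalize} is faithful and takes linear time. In \ref{F2}, the rotations in a component $C$ can be computed from the rotation at its node in $O(|K_C|)$ time.
\end{lemma}

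\begin{proof}
Given an $\alpha$-embedding of the input, collapsing $\partial D_u$ to a point $z$ gives an $\alpha$-embedding of $K_C$. Contracting a spanning tree of $C$ and deleting its other edges gives a node whose rotation is the reverse of that at $z$. So Lemma~\ref{lem:trees}(a) yields \ref{F1}. For \ref{F2}, take the embedding of $K_C$ from Lemma~\ref{lem:trees}(b), remove a small disk around $z$, and insert the rest into a small disk around the node.
\end{proof}

\subsection{Combinatorial Representation of Weak Embeddings}

Given an approximating embedding, the \textbf{order of a lane} $h$ lists the darts in $h$ from right to left, as seen when traveling along $h$. This is their ccw order along $A_h$. The order of $\bar h$ lists the reversed darts in reverse order.

\begin{lemma}\label{lem:verify}
Given a simplicial map, a rotation system of $G$, and an order of every lane, we can decide in $O(m)$ time whether they come from an approximating embedding.
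\end{lemma}

\begin{proof}
Check that the orders of opposite lanes match. For each cluster $u$, join the darts leaving $\phi^{-1}(u)$ to a new vertex that stands for the collapsed circle $\partial D_u$. The lane orders and the rotation at $u$ prescribe the rotation at this vertex. The data can be realized in $D_u$ if and only if every component of the resulting graph has genus 0, which we test with Euler's formula.
\end{proof}

\section{Operations}
\label{sec:op}

Fix an instance $\phi:G\to H$. The darts that leave a node $x$ are partitioned by their lanes into classes called \textbf{ports}. A port is \textbf{dead} if it is the only port of its node, and \textbf{live} otherwise. A node with at least three ports is \textbf{branching}. The derivative splits each node into its ports, and then merges the ports that are connected within a pipe.

\subsection{Splitting Clusters and Nodes}

A cluster $u$ has two kinds of \textbf{connectors}, each with a set of lanes leaving $u$. A \textbf{chord} is a pair $\{h,k\}$ such that some node in $u$ has exactly two ports, one in $h$ and one in $k$. Many nodes may share a chord. In addition, each branching node has its own \textbf{star}, whose lanes are those of its ports. A \textbf{layout} of $u$ draws the connectors as disjoint trees in $D_u$, where a connector has one endpoint on $A_h$ for each of its lanes $h$.

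\begin{lemma}\label{lem:layout}
The order of the connectors along each arc $A_h$ is the same in all layouts of $u$. If a layout exists, these orders can be computed from the connectors $S$ in $O(\deg u+\sum_S|S|)$ time.
\end{lemma}

\begin{proof}
Number the lanes other than $h$ by $1,2,\ldots$ in ccw order from $h$. The key of a connector $S\ni h$ is $\min(S-h)+\max(S-h)$. If $S$ precedes $S'$ in ccw order on $A_h$, then disjointness gives $\max(S'-h)\le\min(S-h)$. So $S'$ has a smaller key, since equality would make $S$ and $S'$ the same chord. After bucket sorting the lanes of all connectors, each key is read off from the two neighbors of $h$ in $S$. A second bucket sort gives the orders.
\end{proof}

We give each live port one additional edge, its \textbf{stem}, which will lead to the rest of its node.

\begin{lemma}\label{lem:split}
Let a node $x$ have ports $p_1,\ldots,p_q$, $q\ge2$, in the ccw order of their lanes. In $O(\deg x)$ time we can either fail, or compute equations and a PC-tree $T_{p_i}$ on the darts and the stem of each $p_i$, so that the following hold for all linear orders $\sigma_i$ of the ports $p_i$.
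\begin{enumerate}[label={\rm(\alph*)}]
\item If $T_x$ allows $\sigma_1\cdots\sigma_q$ under $\alpha$, then we do not fail, and $\alpha$ extends to a solution under which every $T_{p_i}$ allows $(\mathrm{stem},\sigma_i)$.
\item If $\alpha$ is a solution under which every $T_{p_i}$ allows $(\mathrm{stem},\sigma_i)$, then $T_x$ allows $\sigma_1\cdots\sigma_q$ under $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $T_x$, identify the leaves in $p_i$ to a vertex $z_i$. Add a vertex $c$ adjacent to all $z_i$; the edge $z_ic$ represents the stem of $p_i$. If $q\ge3$, make $c$ rigid with reference rotation $(z_q,\ldots,z_1)$, and add the equation that its variable is $0$. Lemma~\ref{lem:trees} applies to this graph $K$ and $Z=\{z_1,\ldots,z_q\}$. Let $T_{p_i}$ be the mirror image of $T_{z_i}$.

An embedding of $T_x$ with leaf order $\sigma_1\cdots\sigma_q$ extends to $K$ so that $c$ has its reference rotation and the rotation at $z_i$ is the reverse of $(\mathrm{stem},\sigma_i)$. This gives (a).

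For (b), Lemma~\ref{lem:trees} provides an $\alpha$-embedding of $K$ with these rotations. Contract the inner vertices of $T_x$ to one vertex $x$. The vertices $c$ and $z_j$, $j\ne i$, span a connected graph, so they lie in a single face of the parallel edges between $x$ and $z_i$. Hence $p_i$ is consecutive around $x$ and is ordered as $\sigma_i$. The cyclic order of the ports around $x$ is the reverse of the rotation at $c$.
\end{proof}

For the dead port $p$ of a node $x$ we put $T_p=T_x$.

\subsection{The Derivative}

For a pipe $a$ with lanes $h$ and $\bar h$, let $B_a$ be the bipartite graph whose vertex classes are the ports in $h$ and the ports in $\bar h$, and whose edges are the edges of $G$ in $a$.

\paragraph{\textsf{derive}$(I)$.} Input: an instance $I$ with map $\phi:G\to H$.

\smallskip\noindent\textbf{Step 1: The graph $H'$.}
Fail if some cluster has no layout. Otherwise, every pipe $a$ of $H$ becomes a cluster of $H'$, with disk $R_a$. The two ends of $R_a$ are the \textbf{sides} of this cluster. Every chord $\{h,k\}$ becomes a pipe between the sides $A_h$ and $A_k$. Every star is cut at its center: for each of its lanes $h$, it contributes a pipe from $A_h$ to a new \textbf{leaf cluster} of degree 1, which has only one side. The layouts define the rotation system of $H'$. For a connector $S$ and $h\in S$, let $(S,h)$ be the lane of $H'$ that runs along $S$ into the side $A_h$.

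\smallskip\noindent\textbf{Step 2: Splitting.}
Apply Lemma~\ref{lem:split} to all nodes with at least two ports, and discard isolated nodes. In each cluster $a$ of $H'$ place the graph $B_a$, with every port $p$ replaced by the tree $T_p$. For a node with two ports, fuse the two stems into one edge and map it to the chord of the node. For a branching node, let each stem end at a new vertex in the corresponding leaf cluster. This is a simplicial map from a constrained graph $\widehat G$ onto $H'$.

\smallskip\noindent\textbf{Step 3: Merging.}
Apply \textsf{normalize} to this map. Return the resulting instance $I'$, with map $\phi':G'\to H'$, and all equations produced in Steps 2 and 3.

\medskip
Thus the nodes in the cluster $a$ are the components of $B_a$. For a live port $p$, let $p'$ be the dart of $G'$ that runs along the stem of $p$ into the component containing $p$.

To undo the derivative we need a version of Belyi's theorem~\cite{Bel83}; compare the proof of correctness of pipe expansion in~\cite{AFT19}.

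\begin{lemma}\label{lem:belyi}
Let $B$ be a bipartite graph without isolated vertices, with vertex classes called left and right, embedded in a rectangle. Suppose that some left vertices have a stem to the left side and some right vertices have a stem to the right side, all without crossings. Then $B$ can be redrawn, with the same rotations and the same order of stems on each side, so that each vertex and its stem lie in their own half of the rectangle and each edge crosses the middle line once. The order of these crossings can be computed from the rotations and the stem orders in $O(|B|)$ time.
\end{lemma}

\begin{proof}
Contract the left side and its stems to a left vertex $l$, and the right side and its stems to a right vertex $r$. Add an edge $lr$ above the rectangle. Consider a component $\Gamma$ of this plane bipartite graph. For every right vertex, with edges $e_1,\ldots,e_j$ in rotation order, and every $i<j$, join the left endpoints of $e_i$ and $e_{i+1}$ by an arc that closely follows these two edges. The arcs cross neither $\Gamma$ nor each other, and they connect all left vertices of $\Gamma$. Choose a spanning tree of the arcs. The boundary of a thin neighborhood of this tree is a closed curve that separates the left vertices of $\Gamma$ from the right ones and crosses each edge once. A walk around the tree lists the crossings.

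For the component that contains $lr$, cut the curve where it crosses $lr$ and use it as the middle line. Expanding $l$ and $r$ again, each on its own side of the curve, gives the required drawing. The other components have no stems. Cut their curves anywhere, and stack their drawings below the first one.
\end{proof}

\begin{lemma}\label{lem:derive}
The reduction \textsf{derive} is faithful.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normalize}, it suffices to compare $I$ with the map $\widehat G\to H'$.

\ref{F1} Consider an $\alpha$-embedding of $I$ and an arc $A_h\subset\partial D_u$. No two ports interleave along $A_h$. Moreover, no dart of a live port lies between two darts of another port, since its node would then be cut off from all other arcs. We can therefore draw each port as a single vertex in a thin collar along $A_h$, and lead the stems of the live ports out of the collar without crossings. Add the collars to the adjacent rectangles.

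In the rest of $D_u$, draw each node with at least two ports as a tree that joins its stems. These trees can be made disjoint, as we see by keeping one dart of each live port in the original drawing. Two paths from $A_h$ to $A_k$ enclose a region that meets no other arc, so every tree between them is also such a path. Hence the nodes with a common chord form a band, and we obtain a layout of $u$. The rotation at each node is the concatenation of the orders of its ports. By Lemma~\ref{lem:split}(a), we can extend $\alpha$ and replace each port $p$ by an $\alpha$-embedding of $T_p$. The result approximates $\widehat G\to H'$.

\ref{F2} Take an $\alpha$-embedding of $\widehat G\to H'$ and contract each tree $T_p$ to a vertex. Then $R_a$ contains $B_a$ and its stems. Redraw them by Lemma~\ref{lem:belyi}. Put the pipes of $H'$ back into the disks $D_u$ along the layouts, and rejoin the stems of each branching node along its star. Now assign each half of $R_a$ to the adjacent disk, contract all stems, and put back the isolated nodes. This is an embedding that approximates $\phi$. A node with one port $p$ has the rotation of $p$, which $T_x=T_p$ allows. The rotations at nodes with more ports are allowed by Lemma~\ref{lem:split}(b).
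\end{proof}

\section{Algorithm and Runtime Analysis}
\label{sec:alg}

\subsection{Main Algorithm}

The algorithm considers instances $I_0,I_1,\ldots$, where $I_{t+1}$ is the derivative of $I_t$. We write $\phi_t:G_t\to H_t$ for the map at \textbf{time} $t$. For $t\ge1$ we use the following terms.
\begin{itemize}
\item A node is \textbf{regular} if it has degree 2 and its darts leave its cluster through different sides. Otherwise it is \textbf{irregular}.
\item A cluster is \textbf{passive} if it has degree 2 and all its nodes are regular. Otherwise it is \textbf{active}. As clusters are nonempty, one lane leaves each side of a passive cluster.
\end{itemize}
At time $0$, all nodes are irregular and all clusters are active.

\paragraph{Algorithm$(\phi)$.} Input: a simplicial map $\phi:G\to H$.

\smallskip\noindent\textbf{Phase 1.} Make each vertex of degree at least 3 that has a prescribed rotation rigid, with this reference rotation and the equation that its variable is $0$. Let $I_0=\textsf{normalize}(\phi)$.

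\smallskip\noindent\textbf{Phase 2.} While $I_t$ has an active cluster, let $I_{t+1}=\textsf{derive}(I_t)$. Let $I_\tau$ be the last instance.

\smallskip\noindent\textbf{Phase 3.} Find a solution $\alpha$ of all equations produced so far, and an embedding that approximates $\phi_\tau$.

\smallskip\noindent\textbf{Phase 4.} Construct $\alpha$-embeddings of $I_{\tau-1},\ldots,I_0$, and finally of $\phi$.

\smallskip\noindent
If any step fails, report that the required embedding does not exist.

\subsection{Analysis of Algorithm}

\paragraph{Termination.}
The total size of the instances can be quadratic. For example, a path that spirals around a cycle loses only one edge per round. The relevant measure is instead
\[
W_t=\sum_{x\text{ irregular in }I_t}(\deg x+1)\;+\sum_{u\text{ active in }I_t}(\deg u+1).
\]

\begin{lemma}\label{lem:count}
We have $\sum_t W_t=O(m)$. In particular, Phase 2 ends after $O(m)$ rounds.
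\end{lemma}

\begin{proof}
Clearly $W_0=O(m)$. In $I_t$, let $N_t$ be the number of darts, $P_t$ the number of pipes, $i_t$ the number of irregular nodes, and $b_t$ the number of ports of branching nodes. Let $X_t=\sum_x\max(\deg x-2,0)$. For a component $C$ of a graph $B_a$, let $e_C$, $v_C$, and $\delta_C$ be its numbers of edges, ports, and live ports. Then $\delta_C\le v_C\le e_C+1$, and $\delta_C$ is the degree of $C$ as a node of $G_{t+1}$. All sums over $t$ below range over an arbitrary initial segment of the successful rounds.

\smallskip\noindent\textbf{Branching nodes.}
Give a live port $p$ the weight $|p|-1$, and a dead port the weight $\max(|p|-2,0)$. The total weight in $C$ is nonnegative, and it is at least $2e_C-2v_C+\delta_C\ge\delta_C-2$. So $X_{t+1}$ is at most the weight of all ports. A node $x$ with one port has weight $\max(\deg x-2,0)$, and a node with $q\ge2$ ports has weight $(\deg x-2)-(q-2)$. Since $q-2\ge q/3$ for $q\ge3$, we get $X_{t+1}\le X_t-b_t/3$. Therefore $\sum_t b_t\le3X_0\le6m$.

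\smallskip\noindent\textbf{Irregular nodes.}
Let $\ell_C=2e_C-\delta_C\ge0$ and $\ell_t=\sum_C\ell_C$. The nodes of $G_{t+1}$ are the components $C$ and $b_t$ leaves, so $N_{t+1}=N_t-\ell_t+b_t$. Consequently $\sum_t\ell_t\le8m$, and $N_t\le8m$ for all $t$. If $\ell_C=0$, then $e_C=1$ and $\delta_C=2$, so $C$ is regular. If $\ell_C\ge1$, then $\delta_C\le e_C+1$ gives $\delta_C+1\le\ell_C+3\le4\ell_C$. Hence the first sum in $W_{t+1}$ is at most $4\ell_t+2b_t$. These bounds add up to $O(m)$, and in particular $\sum_t i_t=O(m)$.

\smallskip\noindent\textbf{Active clusters.}
The graph $H_{t+1}$ has $P_t+b_t$ clusters and $P_{t+1}$ pipes, so
\[
\sum_{u\in V(H_{t+1})}(\deg u-2)\le2(P_{t+1}-P_t).
\]
Every active cluster of degree at most 2 contains an irregular node, so there are at most $i_{t+1}$ of them. They include all clusters that contribute a negative term. For $\deg u\ge3$ we have $\deg u+1\le4(\deg u-2)$. Hence the second sum in $W_{t+1}$ is at most
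\[
4\bigl(2(P_{t+1}-P_t)+2i_{t+1}\bigr)+3i_{t+1}=8(P_{t+1}-P_t)+11i_{t+1}.
\]
The first term telescopes, and $P_t\le N_t/2\le4m$. This proves the bound. Finally, $W_t\ge1$ as long as Phase 2 continues.
\end{proof}

\paragraph{Correctness.}
All clusters of $I_\tau$ are passive. So $G_\tau$ and $H_\tau$ are disjoint unions of cycles, possibly empty, and $\phi_\tau$ is a covering map. The PC-trees of $I_\tau$ impose no constraints.

\begin{lemma}\label{lem:correct}
The map $\phi_\tau$ is a weak embedding if and only if every cycle of $G_\tau$ covers its image once. The algorithm succeeds if and only if the required embedding exists.
\end{lemma}

\begin{proof}
In an embedding, the order of a lane is preserved across a passive cluster. Going once around a cycle of $H_\tau$ therefore permutes the darts of a lane in an order-preserving way, so it fixes each of them. Conversely, cycles that cover their image once can be drawn side by side in any order. The second claim follows from Lemmas~\ref{lem:normalize} and~\ref{lem:derive}. By \ref{F1}, Phases 1--3 succeed if the embedding exists. By \ref{F2}, Phase 4 succeeds for any choices made in Phase 3.
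\end{proof}

\subsection{Efficient Implementation}
\label{ssec:impl}

In this subsection and in Lemma~\ref{lem:reverse} we \emph{assume that the required embedding exists}, so that no step fails. The assumption is removed at the end of Section~\ref{sec:reverse}.

Call an edge \textbf{marked} if it has an irregular endpoint, and a pipe \textbf{marked} if it has an active endpoint. There are $O(W_t)$ of each at time $t$, and marked edges lie in marked pipes. An unmarked edge is a component of its graph $B_a$ and becomes a regular node. An unmarked pipe becomes a passive cluster. Splitting a regular node and merging an unmarked edge involve only trivial PC-trees and need no equations. We now choose names so that they need no work at all.

\paragraph{Names.}
If a dart $d$ leaves a regular node at time $t$, then $p=\{d\}$ is a live port. We give the dart $p'$ of $G_{t+1}$ the same name $d$, and say that $d$ \textbf{survives}. Likewise, a lane $h$ that leaves a passive cluster belongs to a unique connector $S$, and it survives as the lane $(S,h)$. A surviving lane contains the same darts before and after the round. All other darts and lanes at time $t+1$ get new names. The reverse of a name depends on the time, so we denote it by $\rev_t$.

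If the head of a dart $d$ is regular at time $t$, let $\nxt(d)$ be the dart other than $\rev_t(d)$ that leaves this head. Define $\nxt(h)$ in the same way for a lane $h$ with a passive head.

\begin{lemma}\label{lem:slide}
Once $\nxt(d)$ is defined, it stays defined and unchanged as long as $d$ exists. If $d$ is created at time $t_0$ and exists at time $t$, then
\begin{equation}\label{eq:slide}
\rev_t(d)=\nxt^{\,t-t_0}\bigl(\rev_{t_0}(d)\bigr).
\end{equation}
The same holds for lanes.
\end{lemma}

\begin{proof}
Suppose that $d$ survives from time $t$ to time $t+1$, and let $e=\rev_t(d)$. The two darts leaving the tail of $d$ are $d$ and $\nxt(e)$. They become the two darts of one edge, so
\begin{equation}\label{eq:step}
\rev_{t+1}(d)=\nxt(\rev_t(d)).
\end{equation}
If the head of $d$ is also regular, then the edge $\{d,e\}$ becomes a regular node, which is entered by $d$ and $e$. At time $t+1$ the dart following $d$ is thus $\rev_{t+1}(e)$. By~\eqref{eq:step} applied to $e$, this is the old $\nxt(d)$. So $\nxt$ does not depend on time, and \eqref{eq:slide} follows from~\eqref{eq:step} by induction. The proof for lanes is identical.
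\end{proof}

\paragraph{Labels.}
Every lane at a time $t\ge1$ has an integer \textbf{label}. A chord is \textbf{straight} if its lanes leave their cluster through different sides; at time 0 no chord is straight. If $S$ is a straight chord, then $(S,h)$ inherits the label of $h$. Every other lane of $H_{t+1}$ gets its own fresh label, never used before. The label of a dart is the label of its lane. The chord of a regular node is straight, so darts and lanes keep their labels when they survive.

\begin{lemma}\label{lem:labels}
\begin{enumerate}[label={\rm(\alph*)}]
\item Lanes that leave a cluster through the same side have distinct labels.
\item A lane $h$ of $H_\tau$ is determined by the labels of $h,\nxt(h),\nxt^2(h),\ldots$
\end{enumerate}
\end{lemma}

\begin{proof}
At time 1 all labels are distinct. We argue by induction on time.

(a) A lane that leaves through the side $A_h$ and has an inherited label is of the form $(\{h,k\},k)$, where $k$ leaves the tail of $h$ through the side opposite to that of $h$. These lanes $k$ have distinct labels.

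(b) Call a walk smooth if it enters and leaves each cluster on its way through different sides. We claim that two infinite smooth walks in $H_t$ with the same label sequence agree from some index on. Consider two such walks in $H_{t+1}$. If the sequence contains a label that is fresh at time $t+1$, then the walks use the same lane at that index, and by (a) they agree afterwards. Otherwise each walk has the form $(S_0,k_0),(S_1,k_1),\ldots$ with straight chords $S_i$, where $S_i=\{\rev_t(k_{i-1}),k_i\}$ for $i\ge1$. Then $k_0,k_1,\ldots$ is a smooth walk in $H_t$ with the same labels. These two walks in $H_t$ eventually agree, and hence so do the given walks. This proves the claim. It implies (b), because $\nxt$ permutes the lanes of $H_\tau$.
\end{proof}

\paragraph{Data Structures.}
For every dart and lane we store its label, its creation time, its reverse at that time, whether it still exists, and $\nxt$ once it is defined. For every lane we also store its \textbf{load}, the number of darts in it. At time $t$ we have the following \textbf{records} in addition.
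\begin{itemize}
\item For each irregular node: its cluster, its PC-tree, and for each dart $d$ leaving it, $\rev_t(d)$ and $\phi_t(d)$.
\item For each active cluster: its irregular nodes, the lanes $h$ leaving it in ccw order, their sides, and the lanes $\rev_t(h)$.
\end{itemize}
Regular nodes and passive clusters have no records, and we do not maintain the set of darts in a lane. Everything computed in a round is kept in a log for Phase 4.

\begin{lemma}\label{lem:round}
The data structures for time $t+1$, and the equations of the round, can be computed from those for time $t$ in $O(W_t)$ time.
\end{lemma}

\begin{proof}
We proceed in four steps.

\smallskip\noindent\textbf{(1) Connectors.}
Let $u$ be an active cluster. Group the darts of its irregular nodes into ports by bucket sorting. This gives the connectors of these nodes. Subtract these darts from the loads. The remaining \emph{residual} of a lane is the number of regular nodes of $u$ that use it.

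The residuals determine the chords of the regular nodes. Picture the two sides of $u$ on the left and on the right, and let $h$ and $k$ be their topmost lanes with positive residual. If regular nodes joined $h$ to a lane below $k$, and also $k$ to a lane below $h$, then $u$ would have no layout. So one of $h,k$ is joined only to the other, and the number of regular nodes on the chord $\{h,k\}$ is the smaller of the two residuals. Subtract this number from both and repeat. Each step exhausts a lane, so there are at most $\deg u$ steps.

Merge equal chords by bucket sorting and apply Lemma~\ref{lem:layout}. Create the leaf clusters and all new darts and lanes that arise from $u$, with their reverses, labels, and loads. The new darts come from irregular nodes, so their lanes are known.

\smallskip\noindent\textbf{(2) Clusters.}
Turn each marked pipe into a cluster. Let $h$ be one of its lanes. If the tail of $h$ is active, step (1) has provided the lanes on the side $A_h$ and their order. Otherwise the only lane entering through $A_h$ is $h$ itself, and its reverse is given by~\eqref{eq:step}.

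\smallskip\noindent\textbf{(3) Nodes.}
Apply Lemma~\ref{lem:split} to the irregular nodes with at least two ports. Find the components of the graphs $B_a$ that consist of marked edges by graph search, and compute their PC-trees as in \textsf{normalize}. For each live port $p$ of such a component we need $p'$, its reverse, and their lanes. If $p$ belongs to an irregular node, step (1) has provided them.

Otherwise $p=\{d\}$ and $p'=d$, where $\rev_t(d)$ leaves an irregular node. The records give the lane $h=\phi_t(d)$, and \eqref{eq:step} gives the dart $e=\rev_{t+1}(d)$. The lane $\phi_{t+1}(e)$ leaves through the side $A_h$ and has the same label as $e$. By Lemma~\ref{lem:labels}(a), this identifies it. We answer all such queries for one side together: write the lanes of the side into an array indexed by labels, look up the darts, and erase the entries. The array has size $O(m)$ and is shared by all rounds.

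\smallskip\noindent\textbf{(4) Records.}
All irregular nodes and active clusters of $I_{t+1}$ are among those just constructed, so we can classify the latter. For each one that is regular or passive, set $\nxt$ for the two darts or lanes entering it, and drop its record.

\smallskip
Each step takes time linear in the total size of the records at time $t$, which is $O(W_t)$.
\end{proof}

By Lemmas~\ref{lem:count} and~\ref{lem:round}, Phase 2 takes $O(m)$ time and creates $O(m)$ names, labels, and equations.

\begin{lemma}\label{lem:oracle}
After Phase 2 and $O(m)$ further time, $\rev_t$ can be evaluated in $O(1)$ time, for any $t$ and any dart or lane that exists at time $t$.
\end{lemma}

\begin{proof}
By~\eqref{eq:slide}, it suffices to evaluate powers of the partial function $\nxt$. Its graph consists of rooted trees, some of whose roots are linked into cycles. After linear preprocessing, the $j$-th ancestor of a vertex in a rooted tree can be found in constant time~\cite{BF04}. We store each cycle in an array, and handle the steps beyond a root by arithmetic modulo the length of its cycle.
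\end{proof}

\begin{lemma}\label{lem:final}
Phase 3 takes $O(m)$ time.
\end{lemma}

\begin{proof}
The equations are solved in linear time. It remains to recover $\phi_\tau$, which we have not maintained. At time $\tau$, the map $\nxt$ permutes the darts and the lanes, and each cycle of $G_\tau$ or $H_\tau$ gives two orbits. The map $\phi_\tau$ commutes with $\nxt$ and preserves labels. By Lemma~\ref{lem:labels}(b), $\phi_\tau(d)$ is the unique lane with the same infinite label sequence as $d$.

Write down the cyclic word of labels of every orbit. Reduce it to its shortest period~\cite{KMP77} and take the lexicographically least rotation~\cite{Boo80}; both take linear time. The resulting words have total length $O(m)$ over an alphabet of $O(m)$ integers, so they can be sorted in $O(m)$ time~\cite{AHU74}. Equal words give $\phi_\tau$ on one dart of each orbit, and $\nxt$ gives the rest. Lemma~\ref{lem:oracle} supplies $\rev_\tau$. Now $I_\tau$ is explicit, and we draw its cycles side by side as in Lemma~\ref{lem:correct}.
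\end{proof}

\section{Constructing an embedding}
\label{sec:reverse}

In Phase 4 we represent an $\alpha$-embedding of $I_t$ by its lane orders. Each order is a doubly linked list, and each dart points to its entry.

\begin{lemma}\label{lem:reverse}
The lists of an $\alpha$-embedding of $I_{t+1}$ can be turned into the lists of an $\alpha$-embedding of $I_t$ in $O(W_t)$ time.
\end{lemma}

\begin{proof}
By the proof of Lemma~\ref{lem:derive}, it suffices to order the edges of each pipe $a$ of $H_t$ as in Lemma~\ref{lem:belyi}. Let $h$ and $\bar h=\rev_t(h)$ be the lanes of $a$. Let $L(h)$ be the concatenation of the lists of the lanes $(S,h)$, in the order of the connectors $S$ along $A_h$. It lists the darts $p'$ of the live ports $p$ in $h$, in the order of their stems. If the tail of $h$ is passive, then $L(h)$ is already stored under the name $h$. The concatenations for all other lanes take $O(W_t)$ time.

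If $a$ is unmarked, then $B_a$ with its stems consists of parallel paths across $R_a$. In this case $L(h)$ and $L(\bar h)$ are the required orders, and we do not touch them.

Let $a$ be marked. Its unmarked edges, with their stems, are paths that cut $R_a$ into rectangular \textbf{cells}. We treat each cell separately. Using the log, flag the entries $p'$ of $L(h)$ and $L(\bar h)$ for which the port $p$ is incident to a marked edge. Starting from the flagged entries, find their maximal runs in both lists. Each run consists of all stems on one side of one cell.

We can pair the runs in constant time each. Suppose that a run in $L(h)$ is immediately preceded by an unflagged entry $d$. Then $\{d,\rev_t(d)\}$ is an unmarked edge that bounds the cell. The opposite side of the cell is therefore the run, possibly empty, that immediately precedes $\rev_t(d)$ in $L(\bar h)$. Lemma~\ref{lem:oracle} locates this position. A run at the beginning of $L(h)$ is opposite to the run, possibly empty, at the end of $L(\bar h)$. The same rules apply with $h$ and $\bar h$ exchanged. Components without stems can be moved anywhere, and we assign them to the cell at the beginning of $L(h)$.

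One pass through the two runs of a cell gives the rotations at all nodes of $I_{t+1}$ in that cell. Lemma~\ref{lem:normalize} expands these nodes, and contracting the trees $T_p$ gives the rotations at the ports. Apply Lemma~\ref{lem:belyi} to the cell, and replace its two runs by the darts of its edges in the resulting order. The drawings of the cells combine into a drawing of $B_a$ as in Lemma~\ref{lem:belyi}, so $L(h)$ and $L(\bar h)$ are now the required orders. Empty cells are never visited, and the time spent on any other cell is linear in its number of marked edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for orientable surfaces]
Suppose first that the required embedding exists. By Lemma~\ref{lem:correct}, no step fails. Phases 1--3 take $O(m)$ time by Lemmas~\ref{lem:normalize}, \ref{lem:count}, \ref{lem:round}, and~\ref{lem:final}. By Lemmas~\ref{lem:count} and~\ref{lem:reverse}, we obtain the lane orders of an $\alpha$-embedding of $I_0$ in $O(m)$ time. They determine the rotations at the nodes of $I_0$, from which Lemma~\ref{lem:normalize} computes the rotation system of $G$. Thus there is an absolute constant $c$ such that, on every positive input, the program outputs a correct embedding within $cm$ steps.

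On a negative input, step (1) of Lemma~\ref{lem:round} may produce wrong chords, and we make no claim about what the program does afterwards. So, given an arbitrary input, we run the program on a copy for at most $cm$ steps. We reject if it fails, attempts an illegal operation, or does not finish. Otherwise we check that the output consists of a rotation system and an order of each lane, that it has the prescribed rotations, and that it passes the test of Lemma~\ref{lem:verify}. We accept exactly when all checks succeed. Every positive input is accepted, every accepted input comes with a verified embedding, and the total time is $O(m)$.
\end{proof}

\section{Algorithm for nonorientable surfaces}
\label{sec:nonorientable}

In a general surface, each disk $D_u$ has its own orientation, to which all rotations in $D_u$ refer. The input specifies which pipes are \textbf{twisted}, meaning that the orientations at their ends do not extend across the rectangle. Three changes are needed.

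\paragraph{The derivative.}
Orient each new cluster $R_a$ arbitrarily, and orient each leaf cluster like the disk it came from. If the orientations of $R_a$ and $D_u$ disagree along $A_h$, use the mirror images of the trees $T_p$ of the ports in $h$ when forming $\widehat G$. A pipe of $H'$ is twisted if the orientation of the disk $D_u$ that contains it disagrees with exactly one of its two end clusters. The proofs in Sections~\ref{sec:pre} and~\ref{sec:op} work within one disk or one rectangle at a time, so they remain valid. In Lemma~\ref{lem:verify}, the ccw orders at the two ends of a twisted pipe must be equal instead of opposite. Lemmas~\ref{lem:count}, \ref{lem:slide}, and~\ref{lem:labels} do not involve orientations.

\paragraph{The data structures.}
In place of ``right to left,'' each lane has its own \textbf{direction} across its rectangle, and its list follows this direction. A lane $(S,h)$ inherits the direction of $h$ along $A_h$. All other lanes get arbitrary directions. In particular, the lists concatenated in Lemma~\ref{lem:reverse} all run in the direction of $h$, and none has to be reversed.

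The record of an active cluster states which of its lanes are directed ccw. The pointers $\rev_t(h)$ and $\nxt(h)$ each carry a bit, which is $1$ if the directions of the two lanes disagree across the pipe or across the passive cluster, respectively. No orientation needs to be stored for passive clusters. Lemma~\ref{lem:slide} extends to these bits, since all directions in its proof are compared along a single band. That is, the bit of $\nxt(h)$ never changes, and the bit of $\rev_{t+1}(h)$ is the sum modulo 2 of the two bits on the right of~\eqref{eq:step}. So a round still takes $O(W_t)$ time. With prefix sums along the trees and cycles of $\nxt$, Lemma~\ref{lem:oracle} also returns the bit of $\rev_t(h)$.

In Lemma~\ref{lem:reverse}, the lanes $h$ and $\bar h$ may now have the same direction. In that case the run following $d$ is opposite to the run following $\rev_t(d)$, and the runs at the beginnings of the two lists are opposite to each other.

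\paragraph{The final instance.}
A cycle of $H_\tau$ thickens to a M\"obius band if the bits of $\nxt$ along it have an odd sum, and to an annulus otherwise. Annuli are treated as before. In an embedding in a M\"obius band, going around once reverses the order of the $k$ darts of a lane, so it sends position $i$ to position $k+1-i$. Hence every cycle of $G_\tau$ over this band covers its image twice, except for at most one, which covers it once.

Conversely, suppose that this condition holds. In one lane, put the exceptional cycle in the middle and the two darts of every other cycle in symmetric positions. Transport this order along $\nxt$ and $\rev_\tau$, observing the bits. The order closes up around the band, so we obtain an embedding in linear time. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusions}
\label{sec:con}

Weak embeddings given by simplicial maps can be recognized, and perturbed into embeddings, in optimal $\Theta(m)$ time on every surface.

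We have not settled the complexity for straight-line drawings. The quadratic bound in Corollary~\ref{cor:geo} is the worst-case size of the subdivided graph, so an improvement must avoid the subdivision. This is possible for polygons, in $O(n\log n)$ time~\cite{AAET17}. Whether it is possible for all graphs was asked in~\cite{AFT19} and remains open.

Our algorithm certifies its positive answers only. It would be interesting to extract an obstruction from a negative input in linear time, and to obtain the bound of Theorem~\ref{thm:main} on a pointer machine.

\end{document}
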